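\documentclass[12pt,aps,prd,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cM}{{\cal M}}
\newcommand{\Ae}{A_{\rm ext}}
\begin{document}
\title{Charge Capture and Cosmic Censorship beyond Perturbation Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We treat the gedanken experiment of Bekenstein, Rosenzweig and Hod in
full Einstein--Maxwell theory. The captured body may have any size,
shape and charge-to-mass ratio, and it need obey only the null energy
condition. We assume that the spacetime stays regular until an ingoing
light front reaches the trapped region, and we assume no final state.
We construct a slice whose apparent horizon is outer area-minimizing,
at least as large as the original horizon, and {\it strictly} larger
than the extremal horizon with the final charges. The hole therefore
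cannot become extremal, even at infinite time. Together with the recent
spacetime Penrose inequalities, this shows that the final mass strictly
exceeds the extremal mass. It also turns Hod's estimate of the
polarization energy into an exact and optimal bound. The results on
charge require no symmetry. Rotation is included in axisymmetry.
\end{abstract}
\maketitle

Weak cosmic censorship \cite{Pen} asserts that the singularities of
gravitational collapse stay hidden from distant observers. A classic
test, due to Wald \cite{Wald}, is to feed a black hole with matter that
would leave it with $M^2<Q^2+J^2/M^2$, a range in which the Kerr--Newman
metric has no horizon (we set $G=c=1$). In this paper we show that
captured matter can neither cross this limit nor reach it, with the
backreaction included exactly.

The version we start from is due to Hiscock \cite{His} and to Bekenstein
and Rosenzweig \cite{BekRos}. A hole of mass $M_0$ carries a charge $K$
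of one Maxwell field. The body carries a charge $q$ of another, and so
feels no Coulomb barrier. Hod \cite{Hod} sharpened the test by lowering
a small sphere, of rest mass $\mu$ and radius $b$, down to the horizon
$r=r_+$. Its redshifted mass and the energy of the polarization that it
induces add up, at leading order, to
\begin{equation}\label{hod}
E={q^2\over 2r_+}+\kappa\left(\mu b-{q^2\over 2}\right),
\end{equation}
where $\kappa$ is the surface gravity. Using the conjecture
$\mu b\ge q^2$ for classical bodies, he concluded that the hole ends up
subextremal. He reached the same conclusion for a body lowered along the
axis of a rotating hole.

Other test-body processes appeared to violate the bound
\cite{Hub,JacSot}. Sorce and Wald \cite{SW} excluded them through second
order, for general matter obeying the null energy condition, assuming
linear stability. Higher orders have been treated in spherical symmetry
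\cite{WangJiang}, or by assuming the second law and a stationary final
state \cite{Second}. Furugori, Yoshida and Yoshimura \cite{FYY} showed,
again perturbatively, that the infall creates a trapped surface which a
superextremal stationary end state cannot contain. As for reaching
extremality, Israel's third law \cite{Israel} is false in general
\cite{KU,Czimek}. Reall \cite{Reall} proved it for extremal
Reissner--Nordstr\"om holes when the mass density of the matter dominates
its charge density. That theorem concerns finite times and leaves open an
approach to extremality at infinite time \cite{McR}; see also
\cite{Sharp} for spherical symmetry.

What can be said without an expansion, and without presupposing the
event horizon whose survival is in question? The charged and rotating
Penrose inequalities have recently been established \cite{OAIQ,OAIJ}, but
they do not answer this by themselves. They bound the least area needed
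to {\it enclose} an apparent horizon on one slice. That area can be much
smaller than the area of the horizon \cite{BenDov}, and on a general
slice it need not remember the original hole. The rotating inequality
also assumes that the two areas agree. We construct a slice on which they
do agree, and we bound their common value from below.

We consider a smooth globally hyperbolic spacetime with metric
$g=-N^2dt^2+g_t$ and Cauchy slices $\Sigma_t\cong\Sigma=\mathbb R^3$. For
a closed surface bounding a compact region of a slice, the null
expansions are $\theta_\pm=P\pm H$. Here $H$ is the mean curvature for
the outward normal $\nu$, and $P$ is the trace along the surface of the
second fundamental form $k$ of the slice. The surface is {\it trapped} if
$\theta_+<0$, {\it marginal} if $\theta_+=0$, and {\it untrapped} if
$\theta_+>0>\theta_-$, that is, $H>|P|$. It is {\it outer-minimizing} if
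no surface enclosing it in the slice has smaller area.

The initial hole is a compact connected region $B_0\subset\Sigma_{t_0}$
with trapped boundary. Let $A_0$ be the infimum of the areas of surfaces
enclosing $B_0$ in $\Sigma_{t_0}$. For a subextremal Kerr--Newman hole
with outer-minimizing horizon, we take $\partial B_0$ just inside the
horizon, and $A_0$ is then as close as we like to the horizon area. To
allow for the growth of the hole, we admit further compact connected
regions $B_1,\dots,B_n$ with trapped boundaries on later slices, each
meeting $I^+(B_0)$. Put
\[
\cB=I^+(B_0\cup\dots\cup B_n).
\]
No field equation or energy condition is imposed in $\cB$, so the
interior of the hole may be replaced by any smooth filling. Outside $\cB$
we assume Einstein's equations and the following.

(H1) The null energy condition holds for $t\ge t_0$.

(H2) {\it Capture.} From some time $t_1>t_0$ on, the Maxwell fields have
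no sources outside $\cB$, and any other matter there obeys the dominant
energy condition. The slice $\Sigma_{t_1}$ is asymptotically flat with
ADM mass $M$. By this we mean that its metric is Euclidean up to
$O(r^{-1})$, that $k=O(r^{-3})$, that the fields are Coulombic up to
$O(r^{-3})$, that each derivative gains a power of $r$, and that the
energy density is integrable.

(H3) {\it Regularity for one infall time.} The part $X$ of $\Sigma_{t_1}$
on and outside some sphere $S$ is foliated by untrapped spheres, starting
with $S$, and is causally unrelated to the $B_i$. There is a time $t_2$,
later than $t_1$ and than all the $B_i$, with
$\Sigma_{t_2}\subset\cB\cup I^+(X)$.

For $n=0$, (H2) is the capture criterion of the test-body calculations:
the charge crosses the continuation of the original horizon. Hypothesis
(H3) says that light sent inward from $S$ reaches $\cB$. Nothing is
required of the spacetime after that.

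We distinguish two cases. In case I there is no symmetry and there may be
any number of Maxwell fields. Then $Q^2$ denotes the sum of the squares
of all electric and magnetic charges, and we put $J=0$ in the formulas.
In case II the whole setting is axisymmetric, with the standard rotation
at infinity and Killing field $\eta$. There is one Maxwell field, no other
matter is left outside $\cB$ from $t_1$ on, and $J$ is the conserved total
angular momentum. We write
\[
\Ae=4\pi\sqrt{Q^4+4J^2},\qquad
\cM(A)^2={A\over16\pi}+{Q^2\over2}+{\pi(Q^4+4J^2)\over A}.
\]
The Christodoulou--Ruffini mass \cite{CR} $\cM(A)$ increases strictly for
$A\ge\Ae$, and $\cM(\Ae)$ is the extremal mass.

{\bf Theorem.} {\it Assume (H1)--(H3), in case I or II. There is a smooth
spacelike Cauchy surface $\Sigma'$, equal to $\Sigma_{t_1}$ near infinity,
in which $\cB\cap\Sigma'$ is enclosed by a marginal, outer-minimizing
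sphere $\cS$ whose area $A$ satisfies
\begin{equation}\label{main}
A\ge A_0,\qquad A>\Ae,\qquad M\ge\cM(A).
\end{equation}
In particular $M^2>Q^2+J^2/M^2$, and $M\ge\cM(A_0)$ whenever
$A_0\ge\Ae$.}

We first reduce case I to a single field. Outside $\cB$ the fields are
source-free, so each can be duality-rotated until its charge is electric.
An orthogonal rotation among the fields then puts the whole charge $Q$
into one of them. Neither operation changes the total stress tensor, and
the other fields count as matter obeying the dominant energy condition.
In case II we make only the duality rotation. We say that initial data
with electric and magnetic fields ${\bf E},{\bf B}$ are {\it admissible}
where ${\rm div}\,{\bf E}={\rm div}\,{\bf B}=0$ and the
nonelectromagnetic energy and momentum densities obey the dominant energy
condition. We use three known results.

(R1) Suppose that a complete asymptotically flat slice, or a compact
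region with untrapped boundary, contains a surface with $H\le|P|$. Then
there is a unique outermost such surface. It is of class $C^{2,\alpha}$,
satisfies $H=|P|$, is outer-minimizing, and strictly encloses every
trapped surface \cite{Eich}.

(R2) In admissible data, each component of an outermost marginal surface
is a sphere \cite{Gal}. It is also stable: the linearization of
$\theta_+$ under outward normal displacements has principal eigenvalue
$\lambda\ge0$ \cite{AMS}. Its area is at least $\Ae$, computed from its
own charge and, in axisymmetry, its own total angular momentum
\cite{DJR,GJR}. These bounds come from inserting a positive test function
in the stability inequality, so they are strict if $\lambda>0$.

(R3) An admissible asymptotically flat exterior whose boundary has
$\theta_+\le0$ and least enclosing area $4\pi r_A^2$ obeys $M\ge Q$ and
$r_A\le M+\sqrt{M^2-Q^2}$ \cite{OAIQ}. Suppose further that the exterior
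is axisymmetric, electrovacuum and diffeomorphic to $\mathbb R^3$ minus a
ball. Suppose that its boundary is marginal and outer-minimizing, with
area $A\ge\Ae$, and that no enclosing surface disjoint from the boundary
has $\theta_+\le0$. Then $M\ge\cM(A)$ \cite{OAIJ}.

Call a spacelike hypersurface {\it contracting} at a point if
$\tr_\Pi k<0$ for every tangent two-plane $\Pi$ there. Up to time reversal
this is the strict form of the two-convexity studied by Dong and by
Dolmen \cite{Dolmen}. The following lemmas are proved in the appendices.

{\bf Lemma 1.} {\it Assume (H1). Let $\Sigma'$ be a spacelike Cauchy
surface with all the $B_i$ in its chronological past. Then
$D=J^+(\bigcup B_i)\cap\Sigma'$ lies in the interior of a compact
connected region $T$ with trapped boundary.}

{\bf Lemma 2.} {\it Assume (H1) and (H3). There is a smooth spacelike
Cauchy surface $\Sigma'$ in $t_1\le t\le t_2$, equal to $\Sigma_{t_1}$
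near infinity, with all the $B_i$ in its chronological past. It contains a
ball $\Omega'$ such that $\Sigma'$ is contracting on $\Omega'\setminus\cB$
and every surface with $H\le|P|$ lies inside $\Omega'$. In case II,
$\Sigma'$ is axisymmetric.}

Lemma 1 is essentially due to Andersson, Mars, Metzger and Simon
\cite{AMMS}. Applied to $\Sigma_{t_1}$ and combined with the charged
positive mass theorem \cite{GHHP}, it already gives $M\ge Q$ without (H3).
Lemma 2 is the main new step. It is motivated by the fact that area
decreases along an ingoing light front, which also underlies the work of
Engelhardt and Wall \cite{EW}. Our slice is a smooth spacelike substitute
for that front, and the front is allowed to have caustics.

Take $\Sigma'$ from Lemma 2 and $T$ from Lemma 1, and apply (R1). The
outermost surface lies in $\Omega'\setminus\cB$, where $P<0$. Its equation
therefore reads $H=-P>0$, so it is smooth and marginal. It is outermost
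among all surfaces with $\theta_+\le0$, because these satisfy $H\le|P|$.
In case II it is axisymmetric, by uniqueness.

Let $\cS$ be the component that surrounds $T$, and let $A$ be its area.
Then $\cS$ is outer-minimizing by itself, since a smaller enclosure of
$\cS$, joined to the other components, would be a smaller enclosure of the
whole. No surface with $\theta_+\le0$ encloses $\cS$ strictly. Everything
outside $\cS$ is outside $\cB$, so $\cS$ carries the full charge $Q$ and,
in case II, the full $J$. By (R2), $\cS$ is a sphere and
\begin{equation}\label{weak}
A\ge\Ae .
\end{equation}

To compare $A$ with $A_0$ we run Hawking's focusing argument backward, as
in \cite{EW,CDGH}. Let $W$ be the part of $\Sigma'$ on and outside $\cS$.
The set $O=\Sigma_{t_0}\setminus J^-(W)$ is open and bounded. It contains
$B_0$, because $W$ does not meet $D$. Each point of $\partial O$ is joined
to $\cS$ by a null geodesic that arrives orthogonally, in the outgoing
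direction, with no focal point in between. This geodesic avoids $\cB$,
since $\cB$ is a future set that does not meet $W$.

By (H1) and the Raychaudhuri equation, the expansion along the geodesic is
nonincreasing toward the future. It vanishes at $\cS$, so it is
nonnegative earlier. Thus $\partial O$ is covered by the image of a subset
of $\cS$ under a smooth map whose Jacobian is at most one on that subset.
By the area formula, $\partial O$ has two-dimensional measure at most $A$.
Approximating $O$ by smooth regions containing $B_0$, we obtain
\begin{equation}\label{area}
A\ge A_0 .
\end{equation}

We now bound the mass in case I. The exterior of $\cS$ is admissible, has
mass $M$, and has least enclosing area $A=4\pi r_A^2$. Since $r_A\ge Q$ by
Eq.~(\ref{weak}), the first part of (R3) gives
$M\ge(r_A+Q^2/r_A)/2=\cM(A)$.

In Hod's experiment $A_0=4\pi r_+^2$, $M_0=(r_+^2+K^2)/2r_+$ and
$Q^2=K^2+q^2$. Hence
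\begin{equation}\label{exact}
M-M_0\ge{q^2\over2r_+}\qquad\hbox{whenever}\quad K^2+q^2\le r_+^2 .
\end{equation}
This is Eq.~(\ref{hod}) at $\mu b=q^2/2$, now without a remainder and for
an arbitrary body. No conjecture about the size of charged bodies is
needed. If $q$ and $K$ belong to the same field and $|K+q|\le r_+$, the
bound reads $M-M_0\ge Kq/r_++q^2/2r_+$. The first- and second-order terms
of \cite{SW} thus form an exact inequality in this range.

The far part of $X$ entered the mass bound only through its untrapped
foliation and through (R3). It may therefore be replaced by any other data
with the same properties, and $M$ by the mass of those data. In this sense
a distant winch, and the work it has received, need not be counted in $M$.

The bound (\ref{exact}) is optimal. Take the ingoing charged Vaidya metric
\cite{BV} with
\[
-g_{vv}=1-{2m(v)\over r}+{K^2+q(v)^2\over r^2},\qquad
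m(v)=M_0+{q(v)^2\over2r_c},
\]
where $r_c$ is slightly less than $r_+$ and $q(v)$ rises from $0$ to $q$
in a short interval. The density of the dust is a positive multiple of
$q\dot q\,(1/r_c-1/r)$, so it is nonnegative for $r\ge r_c$. If the
interval is short enough and $\partial B_0$ is close enough to the
horizon, the whole shell enters $\cB$ at $r>r_c$. Then (H1) and (H2) hold,
and so does (H3), since the metric after the shell is subextremal
Reissner--Nordstr\"om. The energy delivered is $q^2/2r_c$, which tends to
the bound as $r_c\to r_+$. For $K^2+q^2=r_+^2$ the same example has
$M-Q\to0$.

The argument extends to {\it rotating} holes. In case II the exterior of
$\cS$ is axisymmetric and electrovacuum. It is the complement of a ball,
because $\cS$ is a smooth sphere in $\mathbb R^3$. We have verified that
$\cS$ is marginal, outer-minimizing and outermost in the required sense,
and that it satisfies Eq.~(\ref{weak}). The second part of (R3) therefore
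gives $M\ge\cM(A)$. For a Kerr hole that absorbs a charge $q$ and no
angular momentum, this yields
\[
M^2\ge M_0^2+{q^2\over2}+{\pi q^4\over A_0}
\qquad\hbox{whenever}\quad A_0\ge\Ae .
\]
The leading term, $M-M_0\ge q^2/4M_0$, again agrees with the energy found
in \cite{Hod} at $\mu b=q^2/2$.

It remains to show that the extremal limit cannot be {\it saturated}.
Equation (\ref{area}) does not settle this when the charge is so large
that $\Ae\ge A_0$. We use the strict trapping of $T$ instead. Suppose that
$A=\Ae$. By (R2) we have $\lambda=0$, with a positive eigenfunction
$\zeta$. Displace $\cS$ inward by the normal distance $s\zeta$. The
resulting sphere $\cS_s$ satisfies
\begin{equation}\label{push}
\theta_+(\cS_s)=O(s^2),\qquad
|\cS_s|=A-as+O(s^2),\qquad a=\int_{\cS}H\zeta>0 .
\end{equation}
We shall make $\cS_s$ untrapped by changing the data at order $s^2$.

On the ball bounded by $\cS$, choose a function $f$ with $\partial_\nu f>0$
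on $\cS$ and with a single critical point, lying in the interior of $D$.
For large constants $\Lambda$ and $c$, the function $w=c-e^{-\Lambda f}$
satisfies
\[
w\ge0,\qquad \partial_\nu w>0\ \hbox{ on }\cS,\qquad
-\Delta w\ge(\max|k|)\,|\nabla w|\ \hbox{ outside }D .
\]
In case II we average $w$ over rotations, which preserves these
properties. Put $u=1+Cs^2w$, and replace the spatial metric, $k$, and the
vector fields ${\bf E},{\bf B}$ by their multiples by $u^4$, $u^2$,
$u^{-6}$ and $u^{-6}$, respectively.

The fields remain divergence-free, with the same fluxes. Let
$\rho=(\rho^0,\vec\rho\,)$ denote the nonelectromagnetic energy and
momentum densities in an orthonormal frame, and let $\rho_{em}$ denote the
electromagnetic ones. The constraint equations give
\[
u^4\tilde\rho=\rho+(1-u^{-4})\rho_{em}
+{1\over2\pi u}\bigl(-\Delta u,\;k(\nabla u,\cdot)\bigr).
\]
Outside $D$ each of the three terms is future causal or zero. The new data
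are therefore admissible there, and they are still contracting.

The expansions become
$\tilde\theta_\pm=u^{-2}(\theta_\pm\pm4\partial_\nu u/u)$. Fix $C$ large
and take $s$ small. By Eq.~(\ref{push}), and because $\theta_-(\cS)=2P<0$,
the sphere $\cS_s$ is now untrapped, while $\partial T$ is still trapped.
Apply (R1) inside $\cS_s$. As before, it gives an outermost marginal
surface, and by the outer-minimizing property its component $\tilde\cS$
around $T$ has
\[
|\tilde\cS|\le A-as+O(s^2).
\]
The charge of $\tilde\cS$ is $Q$. In case II the electromagnetic part of
its angular momentum is the same in the old and new data, while the
integrand $k(\nu,\eta)\,dA$ of the gravitational part is multiplied by
$u^4$. Its angular momentum is therefore $J+O(s^2)$. Now (R2) gives
$|\tilde\cS|\ge\Ae-O(s^2)$, which is a contradiction for small $s$. Hence
$A>\Ae$, and the theorem is proved.

The gap $A-\Ae$ persists for all time. The proof of Eq.~(\ref{area}) used
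only $\theta_+\ge0$ on the later surface. Hence any surface with
$\theta_+\ge0$ that lies on a later Cauchy surface, and surrounds the
future of the ball bounded by $\cS$, has area at least $A$. Likewise,
suppose that there is an event horizon which hides marginal surfaces and
obeys the area theorem. Its section by $\Sigma'$ encloses $\cS$, so all
its later sections have area at least $A$. The area of this horizon can
then neither reach nor approach $\Ae$. This excludes an extremal
Reissner--Nordstr\"om end state in case I, and an extremal Kerr--Newman
end state in case II, for any charge-to-mass ratio. There is no conflict
with \cite{KU,Czimek}. The charged examples cannot satisfy both (H2) and
(H3), and the vacuum example is not axisymmetric.

In summary, a hole that has captured its charge in the sense of (H2) and
(H3) is strictly subextremal, and it stays a finite distance in area from
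extremality. For $K^2+q^2\le r_+^2$, Hod's leading-order energy estimate
is replaced by the exact, optimal bound (\ref{exact}). The statements
about area rest on the established results (R1) and (R2). The mass bound
in Eq.~(\ref{main}) also uses (R3), which is so far available in preprint
form. We have not proved cosmic censorship itself. We have also not
treated an exactly extremal initial hole, which contains no trapped
surface. The bound involving $J$ is restricted to axisymmetry and to one
Maxwell field.

\appendix
\section{Rounding off the corners of a light front}

We need two tools. The first is a smooth maximum, in the spirit of
Richberg \cite{Rich} and of Kriele and Hayward \cite{KH}. For finitely many
smooth functions $f_i$, put $F=\beta^{-1}\ln\sum_ie^{\beta f_i}$. At a zero
of $F$ the weights $\lambda_i=e^{\beta f_i}$ add up to one, and
\[
dF=\sum\lambda_i\,df_i,\qquad
\nabla^2F=\sum\lambda_i\nabla^2f_i
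+\beta\sum\lambda_i\,(df_i-dF)\otimes(df_i-dF).
\]
Let $\beta\to\infty$ along a sequence, and let $p_\beta\to p$ be zeros of
$F$. Pass to a subsequence on which the weights converge, and call $i$
{\it active} if its limiting weight is positive. The formulas above imply
the following.

(a) All $f_i(p)\le0$, with equality for active $i$, and
$dF\to\sum\lambda_i\,df_i$.

(b) Suppose that two-planes $\Pi_\beta\subset\ker dF$ converge to a
spacelike plane $\Pi$, and that $\tr_{\Pi_\beta}\nabla^2F$ is bounded
above. Then $\sum\lambda_i|df_i|_{\Pi_\beta}^2=O(1/\beta)$, so $df_i$
vanishes on $\Pi$ for every active $i$. Moreover
$\liminf\tr_{\Pi_\beta}\nabla^2F\ge\sum\lambda_i\tr_\Pi\nabla^2f_i$.

Both statements remain true if the sum includes an integral over all
rotations of each $f_i$. The weights then converge weakly to a probability
measure, and the active indices are those in its support.

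The second tool is the standard use of supporting hypersurfaces
\cite{CDGH}. Let a null geodesic leave the boundary of a region of a slice
orthogonally, heading away from the region, with no focal point before its
endpoint $p$. Its index form is then nonnegative. Bend the boundary
slightly into the region, keeping it tangent at the foot of the geodesic.
This adds a small positive multiple of the identity to the initial null
second fundamental form $\chi$. The index form becomes positive definite,
because a Jacobi field of the congruence that vanishes at the foot
vanishes identically. The null hypersurface issuing from the bent surface
is therefore smooth at $p$, and it lies in the causal future of the
region.

{\it Proof of Lemma 1.} The set $D$ is compact. It is also connected.
Indeed, projecting causal curves to $\Sigma'$ along $\partial_t$ shows that
each $J^+(B_i)\cap\Sigma'$ is connected, and each of these sets meets
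$J^+(B_0)$.

A point $p\in\partial D$ lies outside $\cB$. It is therefore the endpoint
of an outgoing null geodesic from some $\partial B_i$ that avoids $\cB$ and
has no earlier focal point. A slightly bent copy of $\partial B_i$ still
has $\theta_+<0$. By (H1), the expansion of its null hypersurface is still
negative at $p$. Intersecting with $\Sigma'$, we obtain a smooth function
$f$ near $p$ with $f(p)=0$, $df\neq0$ and $\{f\ge0\}\subset D$, whose level
surfaces satisfy
\begin{equation}\label{trap}
\theta_+=\tr_\Pi k-{\tr_\Pi\nabla^2f\over|df|}<0 .
\end{equation}

On a small coordinate ball about $p$, replace $f$ by
$f-a_p|x-p|^2+\sigma_p$, with small constants $a_p,\sigma_p>0$. We can keep
Eq.~(\ref{trap}) and arrange that the new function is positive at $p$, but
negative near the edge of the ball at points not interior to $D$. Extend it
smoothly so that it equals $-1$ outside the ball and is negative, off the
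interior of $D$, wherever the extension has altered it.

The positivity sets of finitely many such functions $f_i$ cover
$\partial D$. By Sard's theorem we may add small constants so that the
differentials of every subfamily are independent on its common zero set.
For large $\beta$, the set $D\cup\{F\ge0\}$ is compact and contains $D$ in
its interior. By (a) and independence, its boundary $\{F=0\}\setminus D$ is
smooth.

Suppose that $\theta_+\ge0$ at some boundary point for arbitrarily large
$\beta$. Then $\tr_{\Pi_\beta}\nabla^2F\le|dF|\tr_{\Pi_\beta}k$, so (b)
applies. Two independent covectors in three dimensions cannot vanish on the
same two-plane. Hence exactly one index is active, and the limiting
inequality contradicts Eq.~(\ref{trap}). The boundary is thus trapped for
large $\beta$. We take for $T$ the component containing $D$, with its
cavities filled in. \hfill$\square$

\section{A contracting slice along an ingoing light front}

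Here we prove Lemma 2. Let $\Omega\subset\Sigma$ be the closed ball bounded
by $S$, and let $Z=[t_1,t_2]\times\Omega$. We use the auxiliary metric
\[
g_\epsilon=g-\psi\,dt^2,\qquad \psi=\epsilon e^{\alpha t}.
\]
Its light is slightly faster than that of $g$, and the excess grows with
time. We shall fix $\alpha$ large and then take $\epsilon$ small.

{\it Smooth fronts are contracting.} Consider a $g_\epsilon$-null
hypersurface with generator $L$, normalized by $dt(L)=1$, and null second
fundamental form $\chi$. Its conormal $\ell=g_\epsilon(L,\cdot)$ has squared
$g$-norm $-\varpi^2$, where $\varpi^2=\psi(1+\psi/N^2)$. The hypersurface is
therefore spacelike for $g$. For tangent vector fields $U,V$ we have
$\varpi k(U,V)=-\ell(\nabla_UV)$ and $\chi(U,V)=-\ell(\nabla^\epsilon_UV)$.
The difference of the two connections is given by
\[
\ell(\nabla^\epsilon_UV-\nabla_UV)
=-\tfrac12\alpha\psi\,dt(U)\,dt(V)-\psi\,\nabla^2t(U,V).
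\]
Take a $g$-orthonormal frame with $e_1,e_2$ tangent to a section
$t={\rm const}$ and $e_3=L/\sqrt\psi$. Since $\chi(L,\cdot)=0$, we find
\begin{equation}\label{block}
\varpi k=\begin{pmatrix}\chi&0\\[2pt]
0&-\frac12\alpha-\nabla^2t(L,L)\end{pmatrix}+O(\sqrt\psi\,).
\end{equation}
The error is uniform on $Z$ and does not involve $\chi$.

Now let the hypersurface issue inward from $S$, or from a slightly bent copy
of $S$. Follow a generator in $Z$ that has no focal point and ends outside
$\cB$. Writing $\nabla^\epsilon_LL=\gamma L$, we have
\[
\dot\chi=\gamma\chi-\chi^2-R^\epsilon_L,\qquad
(\tr\chi)^{\displaystyle\cdot}\le\gamma\tr\chi-{\rm Ric}^\epsilon(L,L),
\]
where $R^\epsilon_L$ is the tidal curvature of $g_\epsilon$. For fixed
$\alpha$, $g_\epsilon\to g$ smoothly on $Z$ as $\epsilon\to0$. For small
$\epsilon$, the quantities $\gamma$, $R^\epsilon_L$ and $\nabla^2t(L,L)$ are
therefore bounded by a constant $C_0$ independent of $\alpha$.

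As $\epsilon\to0$, any sequence of these generators subconverges to a
$g$-causal curve that ends outside $\cB$ and hence avoids $\cB$. By (H1) and
compactness, ${\rm Ric}^\epsilon(L,L)\ge-o(1)$ uniformly along them.
Initially $\tr\chi$ is negative and bounded away from zero, because $S$ is
untrapped. Integrating over a time at most $t_2-t_1$, we obtain
\[
\chi\le C_1,\qquad \tr\chi\le-c_1<0,
\]
with positive constants independent of $\alpha$ and of small $\epsilon$.

The trace of a symmetric form on a two-plane is at most the sum of its two
largest eigenvalues. Equation (\ref{block}) thus gives
\[
\varpi\tr_\Pi k\le\max\{-c_1,\;C_1+C_0-\alpha/2\}+O(\sqrt\psi\,).
\]
Choose $\alpha=2(C_0+C_1+c_1)$ and then $\epsilon$ small. The hypersurface
is then contracting at the endpoint of the generator.

{\it The arrival time.} For $x\in\Omega$, let $h(x)$ be the earliest time at
which a $g_\epsilon$-causal curve in $Z$ from $S$ arrives at $x$, capped at
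$t_2$. The function $h$ is Lipschitz, and it equals $t_1$ exactly on
$\partial\Omega$. For small $\epsilon$, every $B_i$ lies strictly below the
graph of $h$. Otherwise a limit curve would join $S$ causally to some $B_i$,
contrary to (H3). We now fix $\epsilon$.

At each interior point $x$ there is a smooth local function $\varphi\ge h$
with $\varphi(x)=h(x)$, whose graph is spacelike and is either contracting
or contained in $\cB$. We call such a graph a {\it sheet}. If $h(x)=t_2$,
then $(t_2,x)\in\cB$ by (H3), and we take $\varphi=t_2$. If $h(x)<t_2$, then
$p=(h(x),x)$ is the endpoint of a $g_\epsilon$-null geodesic normal to $S$
with no earlier focal point. We bend $S$ into $X$, as in Appendix A, and use
the resulting null hypersurface. If $p\in\cB$, a small piece of it lies in
$\cB$. If $p\notin\cB$, it is contracting near $p$ by the previous step.

Near $S$, which lies outside the closure of $\cB$, the front itself is
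smooth and contracting. Continuing it slightly to the past extends $h$
smoothly across $\partial\Omega$, with $dh\ne0$. Choose $\delta>0$ so small
that the collar $|h-t_1|\le4\delta$ lies in this smooth contracting part. We
also require that, for $|t-t_1|\le4\delta$, the level spheres of $h$ in the
collar be untrapped when placed in $\Sigma_t$, and that $N|dh|_{g_t}<1$
there. Both conditions hold at $S$, so they hold for small $\delta$.

{\it Smoothing.} Let $\sigma>0$ be small. On the collar, take a sheet
$\varphi_0$ that equals $h-\sigma$ for $h\le t_1+3\delta$, exceeds $h$ near
$h=t_1+4\delta$, and differs from $h$ by $O(\sigma)$ in $C^2$. For each $x$
with $h(x)\ge t_1+3\delta$, take a small ball about $x$ inside
$\{h>t_1+2\delta\}$. On it, replace the sheet at $x$ by
$\varphi(y)+a_x|y-x|^2-\sigma_x$, with small constants $a_x>0$ and
$0<\sigma_x\le\sigma$. We can arrange that this is still a sheet, lies below
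$h$ at $x$, and lies above $h$ near the edge of the ball.

Extend each of these functions, and $\varphi_0$ on its inner side, to the
constant $t_2+1$, keeping it above $h$ wherever it is altered. By
compactness, finitely many of them satisfy $h-\sigma\le\min_i\varphi_i<h$ on
the union of $\Omega$ and the collar. Put
\[
\hat h=-\beta^{-1}\ln\sum_ie^{-\beta\varphi_i}.
\]
In case II we also average the sum over rotations, so that $\hat h$ is
invariant. As $\beta\to\infty$, $\hat h$ converges uniformly to the minimum
of the family. On $\{h\le t_1+2\delta\}$ it converges smoothly to
$h-\sigma$.

Apply Appendix A to $f_i=t-\varphi_i$, for which $F=t-\hat h$. At a limit
point, an active function attains the minimum. It therefore lies below $h$
and is an unaltered sheet. By (a), the limit of $dF$ is a convex combination
of timelike covectors in the same cone. The graph of $\hat h$ is thus
spacelike for large $\beta$.

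On this graph, $k$ is a negative multiple of the restriction of $\nabla^2F$.
Suppose that, for arbitrarily large $\beta$, the graph fails to be
contracting at some point outside $\cB$. Then
$\tr_{\Pi_\beta}\nabla^2F\le0$ for some tangent planes $\Pi_\beta$. The limit
point lies outside $\cB$, so every active sheet is contracting. By (b), the
limit plane $\Pi$ is tangent to all of them and
$\sum\lambda_i\tr_\Pi\nabla^2f_i\le0$. But each term of this sum is positive.
Hence the graph is contracting outside $\cB$ for large $\beta$.

{\it Joining to $\Sigma_{t_1}$.} Let $\omega$ be a smooth convex function
with $\omega(\tau)=\max(\tau,t_1)$ for $|\tau-t_1|\ge\delta'$, where
$\delta'<\delta$. Define $\Sigma'$ by $t=\omega(\hat h(x))$, continued
outward as $t=t_1$. For small $\sigma$ and large $\beta$ it is spacelike,
since $0\le\omega'\le1$ and $N|d\hat h|_{g_t}<1$ where $\omega$ bends. A
spacelike graph over $\Sigma$ with $t_1\le t\le t_2$ is a Cauchy surface, and
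the $B_i$ lie in its past. Put $\Omega'=\{\hat h\ge t_1+\delta\}$. There
$\Sigma'$ is the graph of $\hat h$, so it is contracting on
$\Omega'\setminus\cB$.

The level spheres of $\hat h$ with values in $[t_1-3\delta,\,t_1+\delta]$ are
untrapped in $\Sigma'$, by the choice of $\delta$. If $\delta'$ is small
enough, some leaf of the foliation of $X$ lies among these spheres, in the
part where $\Sigma'=\Sigma_{t_1}$. That leaf, the leaves beyond it, and the
level spheres together sweep out everything outside the interior of
$\Omega'$. Sweep inward with these spheres toward a surface with $H\le|P|$. At
a first contact the two surfaces would have the same $P$, while the enclosed
surface would have mean curvature at least that of the sphere, which exceeds
$|P|$. No such contact is possible, so the surface lies inside $\Omega'$.
\hfill$\square$

\end{document}
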